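\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Pp}{\mathscr{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Et}{Et}
\DeclareMathOperator{\sit}{Site}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\holim}{holim}
\newcommand{\rrrarrow}{\mathrel{\substack{\textstyle\rightarrow\\[-0.6ex]\textstyle\rightarrow\\[-0.6ex]\textstyle\rightarrow}}}

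\begin{document}

\title{A Short Proof of the \'Etal\'e Space Theorem for Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carchedi's theorem that small stacks over an \'etale topological, differentiable, or localic stack are equivalent to local homeomorphisms into it. We work only with the functor of sections, which visibly preserves covers and fibered products. Descent shows that it is fully faithful, and the classical \'etal\'e space of a single sheaf of sets shows that it is essentially surjective. The argument does not use points, so it is the same in all three settings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this note is to give a short and elementary proof of the main theorem of Carchedi's article \cite{source}, which extends the \'etal\'e space construction from sheaves over a space to stacks over an \'etale stack. The theorem was published in \cite{agt}, and it underlies the description of ineffective isotropy by gerbes in \cite{source,prol}.

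Classically, taking sections is an equivalence from the local homeomorphisms into a space $T$ to the sheaves of sets on $T$. Now replace $T$ by the stack $\X$ associated to an \'etale groupoid $\h$. The open subspaces of $\h_0$, with the maps between them over $\X$, form a site, and the stacks on this site are the \emph{small stacks} over $\X$. Every map of stacks $\Y\to\X$ has a small stack of sections $\Gamma\Y$. The left adjoint $L$ of $\Gamma$ is called the \emph{\'etal\'e realization}. The theorem says that $L$ and $\Gamma$ identify small stacks with local homeomorphisms $\Y \to \X$ of \'etale stacks.

The functor $L$ is hard to compute, since it is given by a weak colimit of stacks. The functor $\Gamma$ is just restriction to a subsite. Our proof uses only $\Gamma$. It assumes nothing about $L$, not even that it exists.

\subsection{Earlier proofs and related arguments}
The proof in \cite{source} defines $L$ as a weak Kan extension and has four parts. The composite $\Gamma L$ is computed with the threefold plus construction (Section 2.7 there). Small stacks are replaced by groupoids in $\h$-equivariant sheaves, using strictification (Appendix A) and a theorem of Kock and Moerdijk \cite{km}. A generalized action groupoid $2$-functor is constructed, and shown to be essentially surjective by means of a second explicit $2$-functor (Section 3.1). Finally, action groupoids are compared with $L$, through a change of universe and a calculation showing that they preserve weak pullbacks (Appendix B). None of these four parts is needed below. A later treatment \cite{higher}, which also covers higher differentiable stacks, goes through structured $\infty$-topoi and the \'etale geometric morphisms of \cite[Section 6.3.5]{htt}. We need no comparison between stacks and topoi either.

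The ideas that we do use have precedents. The closest is the proof that sheaves of sets on the small \'etale site of a scheme are the same as algebraic spaces \'etale over it; see \cite[Chapter V, \S 1]{milne} and especially Cornut's account \cite[Proposition 1]{cornut}. There one covers a sheaf by the disjoint union of the domains of its sections, shows that the resulting equivalence relation is representable, and applies the exact inverse image functor. We follow this outline one categorical level higher, with full faithfulness of $\Gamma$ taking the place of exactness of its adjoint. That restriction to a small site preserves epimorphisms and \v{C}ech nerves is used by {\O}rsnes Jansen \cite[Section 2.2]{oj}. Carchedi himself applies $\Gamma$ to an atlas in \cite[Section 4]{source}, in order to compute $\Gamma$ once the equivalence is known. Over a space, Metzler \cite{metzler} had earlier attached an \'etale groupoid to a strict small stack. Our contribution is to show that these two properties of restriction, with the classical \'etal\'e space, already give the whole theorem.

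\subsection{Organization and main results}
Section \ref{sec:setup} fixes the definitions and records the properties of $\Gamma$ that we need. In Section \ref{sec:proof} we prove the following theorem, which is \cite[Theorem 1.2]{source}.

\begin{thm}\label{thm:main}
Let $\X$ be an \'etale topological, differentiable, or localic stack. The $2$-functor $\Gamma$ from stacks over $\X$ to small stacks over $\X$ has a left adjoint $L$, and the adjunction restricts to an adjoint equivalence
$$\xymatrix@C=1.5cm{\St(\X) \ar@<-0.5ex>[r]_-{L} & \Et(\X) \ar@<-0.5ex>[l]_-{\Gamma}}$$
between the $2$-category of small stacks and the $2$-category of local homeomorphisms of \'etale stacks with target $\X$.
\end{thm}

The same tools give \cite[Theorem 1.3]{source} in a few lines:

\begin{cor}\label{cor:sheaves}
Under this equivalence, sheaves of sets correspond to representable local homeomorphisms.
\end{cor}

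Apart from elementary $2$-category theory, the only general result about stacks that we need is descent along covers. For completeness, Appendix \ref{app} derives it from the universal property of stackification.

\section{Small and Large Stacks over an \'Etale Stack}\label{sec:setup}

\subsection{Conventions concerning spaces}
Let $S$ be the category of (sober) topological spaces, of smooth manifolds, or of locales, with the open cover topology. We call its objects \textbf{spaces}. As in \cite{source}, we work in a fixed universe, manifolds need not be Hausdorff or paracompact, and a local homeomorphism of manifolds means a local diffeomorphism. We use three classical facts.

\begin{itemize}
\item[(S1)] Spaces and maps can be glued along open subspaces. In particular, disjoint unions exist and representable presheaves are sheaves.
\item[(S2)] Local homeomorphisms are stable under composition and under pullback along any map, and being one is local on the source. If $g$ and $gf$ are local homeomorphisms, so is $f$.
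\item[(S3)] Every sheaf of sets on a space $T$ is the sheaf of sections of a local homeomorphism $E\to T$.
\end{itemize}

For (S3), see \cite[II.5--6]{mm} for topological spaces and \cite[C1.3]{elephant} for locales. Sobriety and smooth structures pass from $T$ to $E$.

\subsection{Covers and descent}
Stacks take values in essentially small groupoids, and a \textbf{sheaf} is a stack whose values are equivalent to sets. All limits, $2$-functors and adjunctions are meant in the weak sense.

\begin{dfn}
A \textbf{cover} of a stack $\Y$ on a site is a family of maps $(p_i:A_i\to\Y)$ from sheaves, such that every object of $\Y$ is locally isomorphic to an object in the image of some $p_i$. The fibered products
$$A_{ij}=A_i\times_\Y A_j,\qquad A_{ijk}=A_i\times_\Y A_j\times_\Y A_k$$
are sheaves. The groupoid of \textbf{descent data} with values in a stack $\W$ is
$$\Desc(A_\bullet,\W)=\holim\Big[\prod\Hom(A_i,\W)\rightrightarrows\prod\Hom(A_{ij},\W)\rrrarrow\prod\Hom(A_{ijk},\W)\Big].$$
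The \textbf{\v{C}ech groupoid} of a cover by a single map $A\to\Y$ is $A\times_\Y A\rightrightarrows A$.
\end{dfn}

For a groupoid $\K$ in sheaves, write $[\K]$ for its stackification. The next lemma is standard, and is proved in Appendix \ref{app}.

\begin{lem}\label{lem:descent}
On any site, the following hold.
\begin{itemize}
\item[i)] If $(A_i\to\Y)$ is a cover, then restriction $\Hom(\Y,\W)\to\Desc(A_\bullet,\W)$ is an equivalence for every stack $\W$.
\item[ii)] If $\K$ is a groupoid in sheaves, then $\K_0\to[\K]$ is a cover with \v{C}ech groupoid $\K$. Any cover $\K_0\to\Y$ with \v{C}ech groupoid $\K$ induces an equivalence $[\K]\simeq\Y$.
\end{itemize}
\end{lem}

\subsection{The small site and local homeomorphisms}
A groupoid $\h$ in $S$ is \textbf{\'etale} if its source and target maps $s,t$ are local homeomorphisms. An \textbf{\'etale stack} is a stack on $S$ equivalent to $[\h]$ for such an $\h$. From now on we fix $\X=[\h]$ and its \textbf{atlas} $a:\h_0\to\X$. Any map $T\to\X$ from a space factors locally through $a$, so the projection $T\times_\X\h_0\to T$ is locally a pullback of $s$. By (S1) and (S2), this projection is a local homeomorphism of spaces, and it has sections over an open cover of $T$.

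Let $S/\X$ be the site of spaces over $\X$. Its objects are maps $x:T\to\X$ from spaces, an arrow $(T,x)\to(T',x')$ is a map $g:T\to T'$ with an isomorphism $x\cong x'g$, and its covers are the open covers. This is the total category of $\X$, viewed as a fibered category over $S$. Composing with the projection $S/\X\to S$ gives the usual identification
$$\St(S/\X)\simeq\St(S)/\X$$
(see \cite[Stacks, Section 10]{stacks}). Under it, $\Y\to\X$ corresponds to the stack $T\mapsto\Hom_\X(T,\Y)$, and spaces over $\X$ correspond to representable sheaves. Fibered products and covers by spaces are the same whether or not one remembers the maps to $\X$. We call the objects of either side \textbf{large stacks}.

\begin{dfn}
The \textbf{small site} $\sit(\h)$ is the full subcategory of $S/\X$ on the objects $U\hookrightarrow\h_0\to\X$ with $U$ open, equipped with the open covers. A \textbf{small stack} is a stack on $\sit(\h)$. These form the $2$-category $\St(\X)$.
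\end{dfn}

Since $\h_0\times_\X\h_0=\h_1$, an arrow $U\to V$ of $\sit(\h)$ is a section $\sigma$ of $s$ over $U$ such that $t\sigma$ lands in $V$. Its underlying map is $t\sigma$. So this is the site used in \cite{km,source}.

\begin{dfn}\label{dfn:lh}
A map $f:\Y\to\X$ is a \textbf{local homeomorphism} if, for some presentations $\Y\simeq[\G]$ and $\X\simeq[\h']$ by \'etale groupoids, it is induced by a homomorphism $\varphi:\G\to\h'$ such that $\varphi_0$ is a local homeomorphism. These maps span a full sub-$2$-category $\Et(\X)$ of large stacks.
\end{dfn}

\begin{dfn}
A \textbf{chart} is an object of $S/\X$ isomorphic to an object of $\sit(\h)$. An object of $S/\X$ is \textbf{\'etale over $\X$} if it has an open cover by charts.
\end{dfn}

\begin{lem}\label{lem:etale}
Let $T$ be a space \'etale over $\X$.
\begin{itemize}
\item[i)] An arrow $g:T'\to T$ of $S/\X$ is a local homeomorphism if and only if $T'$ is \'etale over $\X$. In particular, spaces \'etale over $\X$ are closed under fibered products.
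\item[ii)] In Definition \ref{dfn:lh}, the spaces $\G_0$, $\G_1=\G_0\times_\Y\G_0$ and $\G_2=\G_0\times_\Y\G_0\times_\Y\G_0$ are \'etale over $\X$.
\end{itemize}
\end{lem}

\begin{proof}
i) Open subspaces of charts are charts. If $g$ is a local homeomorphism, then $T'$ is covered by opens which embed as opens in charts of $T$, so it is \'etale over $\X$. Conversely, if $T'$ is \'etale over $\X$, it is covered by charts which $g$ maps into charts of $T$. On each of them $g$ has the form $t\sigma$, which is a local homeomorphism by (S2).

ii) Both projections from $\h'_0\times_\X\h_0$ are local homeomorphisms with local sections. Hence $\h'_0$ is covered by opens admitting a local homeomorphism to $\h_0$ over $\X$, and it is \'etale over $\X$ by i). Now apply i) to $\G_2\to\G_1\to\G_0\to\h'_0$.
\end{proof}

\subsection{The stack of sections}
\begin{dfn}
The \textbf{stack of sections} $\Gamma\Y$ of a large stack $\Y$ is its restriction to $\sit(\h)$, that is, $\Gamma\Y(U)=\Hom_\X(U,\Y)$.
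\end{dfn}

This is a stack because $U$ has the same open covers, with the same intersections, in both sites.

\begin{lem}\label{lem:gamma}
The $2$-functor $\Gamma$ preserves fibered products and covers. For $U$ in $\sit(\h)$, the sheaf $\Gamma U$ is represented by $U$.
\end{lem}

\begin{proof}
Fibered products of stacks are computed objectwise. If $(A_i\to\Y)$ is a cover and $U$ is in $\sit(\h)$, then an object of $\Y(U)$ lifts to the $A_i$ over an open cover of $U$, and the members of that cover lie in $\sit(\h)$. The last claim holds because $\sit(\h)$ is full in $S/\X$.
\end{proof}

\section{The \'Etal\'e Realization}\label{sec:proof}

\subsection{Local homeomorphisms are determined by their sections}

\begin{dfn}
A large stack $\Y$ is \textbf{determined by its sections} if
$$\Gamma:\Hom_\X(\Y,\W)\longrightarrow\Hom(\Gamma\Y,\Gamma\W)$$
is an equivalence of groupoids for every large stack $\W$.
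\end{dfn}

\begin{lem}\label{lem:glue}
Let $(A_i\to\Y)$ be a cover of a large stack. If all the $A_i$, $A_{ij}$ and $A_{ijk}$ are determined by their sections, then so is $\Y$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gamma}, $(\Gamma A_i\to\Gamma\Y)$ is a cover with fibered products $\Gamma A_{ij}$ and $\Gamma A_{ijk}$. Applying $\Gamma$ gives a $2$-commutative square
$$\xymatrix{\Hom_\X(\Y,\W)\ar[r]\ar[d] & \Desc(A_\bullet,\W)\ar[d]\\
\Hom(\Gamma\Y,\Gamma\W)\ar[r] & \Desc(\Gamma A_\bullet,\Gamma\W).}$$
The rows are equivalences by Lemma \ref{lem:descent} i), applied to $S/\X$ and to $\sit(\h)$. The right arrow is a weak limit of equivalences. Hence the left arrow is an equivalence.
\end{proof}

\begin{prop}\label{prop:ff}
Every space \'etale over $\X$, and every object of $\Et(\X)$, is determined by its sections.
\end{prop}

\begin{proof}
For $U$ in $\sit(\h)$, evaluation at $\mathrm{id}_U$ identifies both $\Hom_\X(U,\W)$ and $\Hom(\Gamma U,\Gamma\W)$ with $\W(U)$, by the $2$-Yoneda lemma. So charts are determined by their sections.

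A space \'etale over $\X$ has an open cover by charts. Their double and triple intersections are again charts, so Lemma \ref{lem:glue} applies.

An object $\Y$ of $\Et(\X)$ has the cover $\G_0\to\Y$. The spaces $\G_0$, $\G_1$ and $\G_2$ are \'etale over $\X$ by Lemma \ref{lem:etale} ii), so Lemma \ref{lem:glue} applies once more.
\end{proof}

\subsection{Every small stack is a stack of sections}
We first restate the classical \'etal\'e space construction in terms of $\Gamma$.

\begin{lem}\label{lem:space}
Let $T$ be a space \'etale over $\X$, and let $F\to\Gamma T$ be a map of sheaves on $\sit(\h)$. Then there is a local homeomorphism of spaces $E\to T$ with $\Gamma E\cong F$ over $\Gamma T$.
\end{lem}

\begin{proof}
We identify the slice $(S/\X)/T$ with $S/T$ by the forgetful equivalence. For a local homeomorphism $v:V\to T$, let $B(v)$ be the set of maps $\Gamma V\to F$ over $\Gamma T$. By Lemmas \ref{lem:gamma} and \ref{lem:descent} i), $B$ satisfies the sheaf condition for open covers of $V$. Applying (S3) to the restriction of $B$ to the opens of $T$, we get a local homeomorphism $E\to T$ and natural bijections
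\begin{equation}\label{eq:rep}
\Hom_T(V,E)\cong B(v)
\end{equation}
for all open embeddings $v$. Both sides are sheaves, and every local homeomorphism is locally an open embedding. So these glue to natural bijections \eqref{eq:rep} for all local homeomorphisms $v$.

Now let $U$ be in $\sit(\h)$. An element $u\in\Gamma T(U)$ is an arrow $U\to T$ of $S/\X$, so it is a local homeomorphism by Lemma \ref{lem:etale} i). The fiber of $\Gamma E(U)\to\Gamma T(U)$ over $u$ is $\Hom_T(U,E)$. The fiber of $F(U)\to\Gamma T(U)$ over $u$ is $B(u)$, by the Yoneda lemma. Thus \eqref{eq:rep} gives bijections $\Gamma E(U)\cong F(U)$ over $\Gamma T(U)$, natural in $U$.
\end{proof}

\begin{prop}\label{prop:es}
Every small stack $\Z$ is equivalent to $\Gamma\Y$ for some $\Y$ in $\Et(\X)$.
\end{prop}

\begin{proof}
We construct an \'etale groupoid $\G$ over $\X$ and take its quotient.

\textbf{Objects.} Choose a set of pairs $(U_i,z_i)$, with $U_i$ open in $\h_0$ and $z_i\in\Z(U_i)$, which meets every isomorphism class of every $\Z(U)$. Let
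$$\G_0=\coprod_i U_i.$$
The inclusions define a local homeomorphism $\varphi_0:\G_0\to\h_0$, which makes $\G_0$ \'etale over $\X$. The $\Gamma U_i$ cover $\Gamma\G_0$. Distinct summands meet in the empty chart, and $\Z(\emptyset)$ is trivial because the empty family covers $\emptyset$. So by Lemma \ref{lem:descent} i), the maps $z_i:\Gamma U_i\to\Z$ glue to a map
$$z:\Gamma\G_0\to\Z.$$
It is a cover by the choice of the $z_i$. Let $\K$ be its \v{C}ech groupoid, so that $\Z\simeq[\K]$.

\textbf{Arrows.} Apply Lemma \ref{lem:space} to the source map $\K_1\to\K_0=\Gamma\G_0$. This identifies it with $\Gamma s$ for a local homeomorphism $s:\G_1\to\G_0$. Spaces \'etale over $\X$ are closed under fibered products, $\Gamma$ preserves these, and $\Gamma$ is fully faithful on such spaces by Proposition \ref{prop:ff}. Hence the target, unit and inverse maps of $\K$ come from unique arrows of $S/\X$. So does the composition, since its domain is then $\Gamma(\G_1\times_{\G_0}\G_1)$. The groupoid axioms hold by faithfulness. We obtain a groupoid $\G$ in $S/\X$ with $\Gamma\G\cong\K$. Its underlying groupoid in $S$ is \'etale by Lemma \ref{lem:etale} i).

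\textbf{The quotient.} Lemma \ref{lem:descent} ii), on the site $S/\X$, gives a large stack $f:\Y\to\X$ and a cover $q:\G_0\to\Y$ with \v{C}ech groupoid $\G$. By Lemma \ref{lem:gamma}, $\Gamma q$ is a cover of $\Gamma\Y$ with \v{C}ech groupoid $\Gamma\G\cong\K$. Therefore
$$\Gamma\Y\simeq[\K]\simeq\Z.$$

It remains to see that $f$ is a local homeomorphism. As a map of stacks on $S$, $q$ is still a cover with \v{C}ech groupoid $\G$, so $\Y$ is the \'etale stack $[\G]$. Since $q$ is a map over $\X$, we have a $2$-commutative square
$$\xymatrix{\G_0\ar[r]^-{\varphi_0}\ar[d]_-{q} & \h_0\ar[d]^-{a}\\ \Y\ar[r]^-{f} & \X.}$$
Passing to the \v{C}ech groupoids of its columns extends $\varphi_0$ to a homomorphism $\varphi:\G\to\h$ which induces $f$.
\end{proof}

\begin{rmk}
For topological spaces and manifolds, $\G$ is a groupoid of germs. An arrow out of $x\in U_i$ is the germ at $x$ of a pair consisting of an arrow $\sigma:V\to U_j$ of $\sit(\h)$, with $x\in V\subseteq U_i$, and an isomorphism $z_i|_V\cong\sigma^*z_j$. The homomorphism $\varphi$ sends it to $\sigma(x)$.
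\end{rmk}

\subsection{The adjoint equivalence}
The groupoid $\G$ depends on choices. We need not make it functorial by hand, because Proposition \ref{prop:ff} gives its quotient a universal property.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each small stack $\Z$, Proposition \ref{prop:es} lets us choose $L\Z$ in $\Et(\X)$ and an equivalence $\eta_\Z:\Z\to\Gamma L\Z$. By Proposition \ref{prop:ff}, the composite
$$\Hom_\X(L\Z,\W)\xrightarrow{\ \Gamma\ }\Hom(\Gamma L\Z,\Gamma\W)\xrightarrow{\ \eta_\Z^*\ }\Hom(\Z,\Gamma\W)$$
is an equivalence for \emph{every} large stack $\W$. In other words, each $\eta_\Z$ is a universal arrow from $\Z$ to $\Gamma$. As for ordinary categories, a choice of universal arrows makes $L$ into a left adjoint of $\Gamma$ with unit $\eta$ \cite[Chapter 9]{fiore}.

By construction, $L$ takes values in $\Et(\X)$ and the unit is an equivalence. Let $\Y$ be in $\Et(\X)$, with counit $\varepsilon_\Y:L\Gamma\Y\to\Y$. The triangle identity $\Gamma\varepsilon_\Y\circ\eta_{\Gamma\Y}\cong\mathrm{id}$ shows that $\Gamma\varepsilon_\Y$ is an equivalence. Since $\Gamma$ is fully faithful on $\Et(\X)$, so is $\varepsilon_\Y$ an equivalence.
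\end{proof}

\begin{rmk}
In \cite{source}, the \'etal\'e realization is defined on all weak presheaves on $\sit(\h)$, as the left adjoint of $\Gamma$ viewed as a $2$-functor into weak presheaves. Stackification followed by our $L$ is such a left adjoint, so the two agree by uniqueness of adjoints. In particular, we recover the result of \cite{source} that the sections of the \'etal\'e realization of a weak presheaf form its stackification.
\end{rmk}

\begin{rmk}
Proposition \ref{prop:ff} allows any presentation $\h'$ in Definition \ref{dfn:lh}, while Proposition \ref{prop:es} produces a homomorphism into the given $\h$. So requiring $\h'=\h$ would not change $\Et(\X)$.
\end{rmk}

\subsection{Sheaves and representable maps}
A map $\Y\to\X$ is \textbf{representable} if $T\times_\X\Y$ is a space for every space $T$ over $\X$.

\begin{proof}[Proof of Corollary \ref{cor:sheaves}]
Let $\Y\simeq[\G]$ be as in Definition \ref{dfn:lh}. If $\Y\to\X$ is representable, then $\Gamma\Y(U)$ is the set of sections of the map of spaces $U\times_\X\Y\to U$, so $\Gamma\Y$ is a sheaf.

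Conversely, suppose that $\Gamma\Y$ is a sheaf, and put $\Y'=\h_0\times_\X\Y$. Then $\Gamma\Y'=\Gamma\h_0\times\Gamma\Y$ is a sheaf over $\Gamma\h_0$. By Lemma \ref{lem:space}, it is $\Gamma E$ for a local homeomorphism $E\to\h_0$. The cover $\h_0\times_\X\G_0\to\Y'$ has iterated fibered products $\h_0\times_\X\G_n$, which are spaces \'etale over $\X$. By Lemma \ref{lem:glue} and Proposition \ref{prop:ff}, both $\Y'$ and $E$ are determined by their sections, so $\Y'\simeq E$ over $\h_0$. Any map $T\to\X$ factors locally through $\h_0$. Hence $T\times_\X\Y$ is, locally on $T$, a pullback of $E\to\h_0$, and it is a space by (S1) and (S2).
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:descent}}\label{app}
Call a map of weak presheaves of groupoids a \emph{local equivalence} if it is objectwise fully faithful and locally essentially surjective. We use stackification in the following form \cite[II.2]{giraud}, \cite[Stacks, Sections 8--9]{stacks}. Every prestack $\Pp$ (a weak presheaf whose presheaves of isomorphisms are sheaves) admits a local equivalence $\Pp\to\Y$ to a stack. Any such map induces an equivalence $\Hom(\Y,\W)\to\Hom(\Pp,\W)$ for every stack $\W$, and so exhibits $\Y$ as the stackification of $\Pp$.

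\begin{proof}[Proof of Lemma \ref{lem:descent}]
i) For an object $C$ of the site, let $\Pp(C)$ be the groupoid with objects $\coprod_iA_i(C)$ and arrows $\coprod_{i,j}A_{ij}(C)$. Thus an arrow from $x\in A_i(C)$ to $y\in A_j(C)$ is an arrow $p_ix\to p_jy$ of $\Y(C)$. Then $\Pp$ is a prestack, and the $p_i$ define a local equivalence $\Pp\to\Y$. Hence $\Hom(\Y,\W)\simeq\Hom(\Pp,\W)$.

A map $\Pp\to\W$ is given on objects by maps $w_i:A_i\to\W$, and on arrows by isomorphisms $\theta_{ij}:w_i\,\mathrm{pr}_1\Rightarrow w_j\,\mathrm{pr}_2$ over $A_{ij}$. It respects composition exactly when $\theta_{jk}\theta_{ij}=\theta_{ik}$ over $A_{ijk}$. A $2$-cell is a family of isomorphisms $w_i\Rightarrow w'_i$ compatible with the $\theta_{ij}$ and $\theta'_{ij}$. This is the groupoid $\Desc(A_\bullet,\W)$.

ii) The presheaf $C\mapsto\K(C)$ is a prestack, so $\K\to[\K]$ is a local equivalence. Local essential surjectivity says that $\K_0\to[\K]$ is a cover, and full faithfulness says that its \v{C}ech groupoid is $\K$. For any cover $\K_0\to\Y$ with \v{C}ech groupoid $\K$, the prestack $\Pp$ of i) is $\K$, so $\Y$ is its stackification.
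\end{proof}

\end{document}
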